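\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newlist{enuma}{enumerate}{2}
\setlist[enuma]{label=\rm(\alph*),itemsep=4pt,leftmargin=*}
\newlist{enumr}{enumerate}{2}
\setlist[enumr]{label=\rm(\roman*),itemsep=4pt,leftmargin=*}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\numberwithin{table}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Outdiag}{Outdiag}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
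\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\Lie}{\mathfrak{Lie}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{\overline{\langle #1\rangle}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\gee}{\varepsilon}

\title[Automorphisms of fusion systems in cross characteristic]{Automorphisms of fusion systems of groups of Lie type in arbitrary cross characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

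\begin{document}

\begin{abstract}
Let $G$ be a finite simple group of Lie type in characteristic $q_0$, or its universal version, and let $p\ne q_0$ be a prime. We determine the kernel and the cokernel of the natural map $\kappa_G$ from $\Out(G)$ to the outer automorphism group of the linking system of $G$ at $p$, and decide when it is split surjective. There is no restriction on the field or on the Sylow subgroups. Outside a short list of cases, the cokernel is the quotient of $\Z_p^\times$ by the closed subgroup generated by $-1$ and $q_0$. As an application, we find exactly which fusion systems of simple groups of Lie type are tamely realized by simple groups. We also show that every realizable fusion system is realized by a finite group for which $\kappa$ is an isomorphism.
\end{abstract}

\maketitle

Fix a prime $p$, a finite group $G$, and $S\in\Syl_p(G)$. Conjugation in $G$ gives rise to the \emph{fusion system} $\calf_S(G)$ and the \emph{centric linking system} $\call_S^c(G)$. Automorphisms of $G$ which normalize $S$ act on both, and one gets homomorphisms
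\[ \Out(G)\xrightarrow{\ \kappa_G\ }\Out(\call_S^c(G))\xrightarrow{\ \mu_G\ }\Out(\calf_S(G)),
\qquad \kb_G=\mu_G\circ\kappa_G. \]
See \cite[Definitions 1.1 \& 1.2]{BMO} for the definitions. By \cite[Theorem B]{BLO}, the middle group is the group $\Out(BG^\wedge_p)$ of homotopy classes of self equivalences of the $p$-completed classifying space. Following \cite{AOV}, $G$ \emph{tamely realizes} $\calf_S(G)$ if $\kappa_G$ is split surjective, and a fusion system is \emph{tame} if some finite group tamely realizes it.

Broto, M{\o}ller, and Oliver \cite{BMO} studied $\kappa_G$ for groups of Lie type. In the defining characteristic, they proved that it is an isomorphism with two exceptions. For other primes, their Theorem B says that if $S$ is nonabelian, then \emph{some} group $G^*$ of Lie type, usually in another characteristic, tamely realizes $\calf_S(G)$. They also found the kernel for a list of such representatives $G^*$. Since then, Glauberman and Lynd \cite{GLy} have shown that $\Ker(\kappa_G)$ has order prime to $p$ whenever $O_{p'}(G)=1$. Broto, M{\o}ller, Oliver, and Ruiz \cite{BMOR} have shown that every realizable fusion system is tame, and Villareal \cite{V} has computed $\Ker(\mu_G)$ for quasisimple groups of Lie type at $p=2$.

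These results do not say which automorphisms of $\call_S^c(G)$ come from the group $G$ one started with, nor whether Theorem B of \cite{BMO} holds for abelian $S$. We answer both questions, using that theorem as an input. Let $\Lie(q_0)$ be the class of finite groups of Lie type in characteristic $q_0$, and let $\Lie$ be the union of these classes. In Theorems \ref{ThA}--\ref{ThC} we assume:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{$G\in\Lie(q_0)$ is of universal or adjoint type over $\F_q$, where $q=q_0^f$; the group $G/Z(G)$ is simple; and $p\ne q_0$ is a prime dividing $|G|$.}
\end{equation}
For the Suzuki and Ree groups, $f$ is odd. Define a closed subgroup $\Lambda\le\Z_p^\times$ by
\[ \Lambda=\begin{cases}
\cl{-1,2,1+\sqrt{-1}} & \text{if $G$ is $B_2(2^f)$ or $F_4(2^f)$, and $4\mid\ord_p(q)$}\\
\cl{-1,\sqrt{-3}} & \text{if $G$ is $G_2(3^f)$, and $3\mid\ord_p(q)$}\\
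\cl{-1,3,\omega} & \text{if $G$ is ${}^2G_2(q)$, $p$ is odd, and $p\mid(q+1)$}\\
\cl{-1,q_0} & \text{in all other cases.}
\end{cases} \]
Here $\omega$ is a primitive cube root of unity, and the roots shown lie in $\Z_p$ in each case. Set $\gee=2$ if $(G,p)$ appears in Table \ref{tb:eps}, and $\gee=1$ otherwise.

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|}\hline
G & p \\\hline\hline
A_3^\eta(q),\ A_4^\eta(q) & p\ne2,\ p\mid(q+\eta)\\
B_2(q)\text{ with }q_0\ne2 & p\ne2,\ p\mid(q^2-1)\\
G_2(q)\text{ with }q_0\ne3,\quad {}^3D_4(q) & p\ne3,\ p\mid(q^2-1)\\
F_4(q)\text{ with }q_0\ne2 & p\ne2,\ p\mid(q^6-1)\\
E_6^\eta(q) & p\ne2,\ p\mid(q^3+\eta)\\
{}^2F_4(q) & p\mid(q-1)\\\hline
\end{array} \]
\caption{}\label{tb:eps}
\end{table}

\begin{Th}\label{ThA}
Assume \eqref{star}. Then $\Img(\kappa_G)$ is normal in $\Out(\call_S^c(G))$, and there is an exact sequence
\[ 1\longrightarrow\Z_p^\times/\Lambda\longrightarrow\Coker(\kappa_G)\longrightarrow C_\gee\longrightarrow1. \]
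\end{Th}

\begin{proof}
By Lemma \ref{l:adj}(b), we may take $G$ of universal type. The result is then Proposition \ref{p:two} if $p=2$, Proposition \ref{p:triality} if $p=3$ and $G\cong{}^3D_4(q)$, and Proposition \ref{p:odd} otherwise.
\end{proof}

Thus, apart from the listed cases, the cokernel depends only on $p$ and $q_0$, and not on the type, the rank, or $q$. For odd $p$, it then vanishes exactly when $-1$ and $q_0$ generate $(\Z/p^2)^\times$.

Set $X=\Out(G)/\Outdiag(G)$, which we identify with the group of field and graph automorphisms. When $p$ is odd, and $G\not\cong{}^3D_4(q)$ if $p=3$, Section \ref{s:refl} attaches to $G$ a $\Z_p$-lattice $L$ and an irreducible reflection group $W_0\le\GL(L)$, the relative Weyl group (Table \ref{tb:W0}). Let $m$ be the greatest common divisor of its degrees, and set
\[ a=v_p(q^{p-1}-1)\qquad\text{and}\qquad Q=N_{\GL(L)}(W_0)\big/W_0\cdot(1+p^a\Z_p). \]
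The group $Q$ is computed in Lemma \ref{l:Q}: its order is $(p-1)p^{a-1}/m$ times $1$, $2$, or $6$. Lemma \ref{l:chi} describes a homomorphism $\chi\colon X\to Q$ explicitly on generators.

\begin{Th}\label{ThB}
Assume \eqref{star}.
\begin{enuma}
\item If $p=2$, or if $p=3$ and $G\cong{}^3D_4(q)$, then $\Ker(\kappa_G)=O_{p'}(\Out(G))$.
\item In all other cases, $\Ker(\kappa_G)=O_{p'}(\Outdiag(G))\rtimes\Ker(\chi)$, and
\[ \Out(BG^\wedge_p)\cong\Out(\call_S^c(G))\cong O_p(\Outdiag(G))\rtimes Q. \]
If $O_p(\Outdiag(G))\ne1$, then it is cyclic, and $Q\cong(\Z/p^a)^\times$ acts on it by power maps.
\end{enuma}
\end{Th}

\begin{proof}
This follows from Lemma \ref{l:adj}(b) and Propositions \ref{p:odd}, \ref{p:triality}, and \ref{p:two}.
\end{proof}

\begin{Th}\label{ThC}
Assume \eqref{star}. In the situation of Theorem \ref{ThB}(a), $G$ tamely realizes its $p$-fusion system if and only if $\Lambda=\Z_p^\times$ and $\gee=1$. In that of Theorem \ref{ThB}(b), it does so if and only if $\Lambda=\Z_p^\times$, $\gee=1$, and the relevant one of the following conditions holds.
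\begin{enumr}
\item If $G$ is untwisted of type $A_n$ $(n\ge2)$, $D_n$, or $E_6$: for each prime $\ell$ dividing $\frac{p-1}2$, we have $v_\ell(f)\le v_\ell(\frac{p-1}2)$, except that this bound is raised by one when $\ell=2$ and $m$ is odd.
\item For all other $G$, in which case $X$ is cyclic: $|Q|$ is prime to $|X|/|Q|$.
\end{enumr}
\end{Th}

\begin{proof}
Surjectivity is decided by Theorem \ref{ThA}. After Lemma \ref{l:adj}(b), splitting is decided by Propositions \ref{p:split}, \ref{p:triality}, and \ref{p:two}.
\end{proof}

In particular, a simple group of Lie type in odd characteristic $q_0$ tamely realizes its own $2$-fusion system exactly when $q_0\equiv\pm3\pmod8$ and it is neither ${}^3D_4(q)$ nor $G_2(q)$ with $q_0\ne3$. The cokernel for $\PSL_2(17)$ at $p=2$ is cyclic of order $4$ (compare \cite[Proposition 7.9]{BLO}). The cokernel for $\Spin_{4k}^-(9)$ at $p=41$ has order $5$, since $3$ has order $8$ modulo $41$. This corrects an example in the introduction of \cite{BMO}, where $\kappa_G$ is said to be onto although Hypotheses 5.10 of that paper fail. The theorems of \cite{BMO} are not affected.

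The assumption that $S$ be nonabelian cannot be dropped from \cite[Theorem B]{BMO}. The next theorem gives the exact condition which replaces it.

\begin{Th}\label{ThD}
Let $G\in\Lie(q_0)$ be of universal or adjoint type, with $G/Z(G)$ simple, and let $p$ be any prime dividing $|G|$. Then the $p$-fusion system of $G$ is tamely realized by a group in $\Lie$, which is simple if $G$ is, unless $p\ne q_0$, $p\ge7$, and one of the following holds:
\begin{enumr}
\item $W_0$ is the dihedral group $W(I_2(8))$ of order $16$;
\item $W_0$ is $W(B_2)$, $W(F_4)$, $G_5$, or $G_{12}$, and $\cl{-1,2}\ne\Z_p^\times$;
\item $W_0$ is $W(G_2)$, and $\cl{-1,3}\ne\Z_p^\times$.
\end{enumr}
In these three cases, it is not tamely realized by any group in $\Lie$, nor by any finite simple group.
\end{Th}

\begin{proof}
When $p=q_0$, see \cite[Theorems A \& C]{BMO}. Assume $p\ne q_0$. For the first statement, we may take $G$ of universal type by Lemma \ref{l:adj}(b,c). Now use Theorem \ref{t:BMO} if $S$ is nonabelian, Proposition \ref{p:exists} if $S$ is abelian and $p$ is odd, and Case 1 in the proof of Proposition \ref{p:two} if $S$ is abelian and $p=2$. The last statement is Proposition \ref{p:none}.
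\end{proof}

Exceptions occur, for instance, for ${}^2F_4(8)$ at $p=7$, for $G_2(23)$ at $p=11$, and for $\Sp_4(16)$ at $p=17$.

Once simplicity is given up, there are no exceptions, and ``split surjective'' can be improved to ``bijective''. The following theorem strengthens \cite[Theorem C]{BMO} and \cite[Theorem C]{BMOR}. Its proof is short: we iterate a construction from \cite[Lemma 1.5]{BMO}, using the theorem of Glauberman and Lynd at each step. (They applied their theorem to show that splitting can be omitted from the definition of tameness.)

\begin{Th}\label{ThE}
Every realizable fusion system over a finite $p$-group is realized by a finite group $G$ such that $O_{p'}(G)=1$ and $\kappa_G$ is an isomorphism. Thus $\Out(G)\cong\Out(BG^\wedge_p)$.
\end{Th}

\begin{proof}
By \cite[Theorem C]{BMOR}, the fusion system is realized by a group $H$ with $\kappa_H$ onto. The group $H/O_{p'}(H)$ has the same linking system, and $\kappa_H$ factors through $\kappa_{H/O_{p'}(H)}$. So we may assume $O_{p'}(H)=1$, and apply Proposition \ref{p:tower}.
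\end{proof}

For the fusion system of a simple group of Lie type, outside the exceptions in Theorem \ref{ThD}, Proposition \ref{p:tower} gives an almost simple $G$. A group in $\Lie$ need not suffice. For example, take $E_7(q)$ with $p=17$ and $q\equiv1\pmod{17}$. Only groups of type $E_7$ have $W_0=W(E_7)$. Surjectivity forces $q_0\ne2$, and then the diagonal automorphism lies in the kernel.

Section \ref{s:tame} contains the general results about $\kappa_G$, and Section \ref{s:Lie} the background on groups of Lie type. Odd primes are handled in Sections \ref{s:refl} and \ref{s:odd}, the prime $2$ in Section \ref{s:two}, and the existence question for abelian Sylow subgroups in Section \ref{s:ab}. The classification of finite simple groups enters through \cite{BMOR}, through Theorem \ref{t:GL} for odd $p$, and in Proposition \ref{p:none}.

\smallskip

\textbf{Notation: } Results in \cite{BMO} are numbered as in its first arXiv version. We write $G\sim_pH$ if $G$ and $H$ have isomorphic $p$-fusion systems. Also, $c_g(x)=gxg^{-1}$, $[x,y]=xyx^{-1}y^{-1}$, $n_\ell=\ell^{v_\ell(n)}$ is the $\ell$-part of $n$, and $\ord_p(n)$ is the order of $n$ in $\F_p^\times$. A sign $\eta=\pm1$ distinguishes untwisted from twisted groups, so that $\SL_n^-(q)=\mathit{SU}_n(q)$. The symbols $G(m,e,r)$ and $G_k$ ($k\ge4$) denote the Shephard--Todd groups.

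\section{Tame fusion systems and the kernel of $\kappa_G$}\label{s:tame}

We begin with two known theorems. The second is the $Z^*$-theorem.

\begin{Thm}\label{t:GL}
Let $G$ be a finite group with $O_{p'}(G)=1$, and fix $S\in\Syl_p(G)$. Then
\begin{enuma}
\item $\Ker(\kappa_G)$ has order prime to $p$ \cite[Theorem 5.1]{GLy}; and
\item $Z(\calf_S(G))=Z(G)$ \textup{(}see \cite[\S\,7.8]{GLS}\textup{)}.
\end{enuma}
\end{Thm}

\begin{Lem}\label{l:adj}
Assume \eqref{star}, with $G$ of universal type. Set $\calf=\calf_S(G)$ and $G_a=G/Z(G)$.
\begin{enuma}
\item $\Ker(\kappa_G)$ has order prime to $p$, and $Z(\calf)=O_p(Z(G))\cong O_p(\Outdiag(G))$.
\item The outer automorphism groups of the linking systems of $G$ and $G_a$ are isomorphic, by an isomorphism under which $\kappa_G$ corresponds to $\kappa_{G_a}$.
\item If $H$ is another such group and $H\sim_pG$, then $H/Z(H)\sim_pG_a$.
\end{enuma}
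\end{Lem}

\begin{proof}
We have $\Out(G)\cong\Out(G_a)$ and $\Outdiag(G)\cong Z(G)$ by \cite[Theorems 2.5.14(d) \& 2.5.12(c)]{GLS}. Dividing by $O_{p'}(Z(G))$ therefore changes neither $\Out(G)$ nor the linking system, and we may assume $O_{p'}(G)=1$. Now (a) follows from Theorem \ref{t:GL}. So does (c), since the fusion system of $G_a$ is $\calf/Z(\calf)$.

Set $Z=Z(G)=Z(\calf)$. Let $\call$ be the full subcategory of $\call_S^c(G)$ on those $P\ge Z$ with $P/Z$ centric in $G_a$. Then $\call/Z$ is the centric linking system of $G_a$, and $H_2(G;\Z/p)=0$ by \cite[Proposition 3.8]{BMO}. In this situation, the proof of \cite[Proposition 1.7]{BMO} shows that $\Out(\call)\cong\Out(\call_S^c(G))$, and that each automorphism of $\call/Z$ has a unique lifting to $\call$. It also shows that lifting defines a monomorphism $\nu\colon\Out(\call/Z)\to\Out(\call)$ which carries $\kappa_{G_a}$ to $\kappa_G$. Every automorphism of $\call$ preserves $Z=Z(\calf)$, so it induces an automorphism of $\call/Z$, of which it is the lifting. Hence $\nu$ is onto.
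\end{proof}

As in \cite[\S\,5]{BMO}, we detect automorphisms on a large abelian subgroup of $S$.

\begin{Lem}\label{l:rho}
Let $G$ be a finite group, $S\in\Syl_p(G)$, and $\calf=\calf_S(G)$. Assume that $A\nsg S$, that $C_S(A)=A$, and that each fusion preserving automorphism of $S$ sends $A$ to an $N_G(S)$-conjugate of $A$. Then restriction to $A$ defines a homomorphism
\[ \rho\colon\Out(\calf)\longrightarrow N_{\Aut(A)}(\Aut_G(A))\big/\Aut_G(A). \]
Its kernel $\Delta$ consists of the classes of automorphisms which are the identity on $A$, and is a $p$-group. If $\alpha\in\Aut(G)$ normalizes $A$, then $\rho\kb_G([\alpha])=[\alpha|_A]$.
\end{Lem}

\begin{proof}
Each class in $\Out(\calf)$ contains some $\varphi$ with $\varphi(A)=A$. Then $\varphi|_A$ normalizes $\Aut_G(A)$, and its class modulo that group depends only on $[\varphi]$. Suppose $\varphi|_A=c_g|_A$ with $g\in N_G(A)$. Then $c_g|_A$ normalizes $\Aut_S(A)$, so $g$ normalizes $SC_G(A)$, and $g\in C_G(A)N_G(S)$ by the Frattini argument. We can thus arrange that $\varphi|_A=1$. Since $C_S(A)=A$, such a $\varphi$ is also trivial on $S/A$, and hence has $p$-power order. The last statement holds because $S$ and $\alpha(S)$ are conjugate in $N_G(A)$.
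\end{proof}

\begin{Prop}\label{p:tower}
Let $H$ be a finite group such that $O_{p'}(H)=1$ and $\kappa_H$ is onto. Then $H$ is subnormal of index prime to $p$ in a finite group $G$ such that $G\sim_pH$, $O_{p'}(G)=1$, $F^*(G)=F^*(H)$, and $\kappa_G$ is an isomorphism.
\end{Prop}

\begin{proof}
Fix $S\in\Syl_p(H)$, and set $K=\Ker(\kappa_H)\nsg\Out(H)$. This is a $p'$-group by Theorem \ref{t:GL}(a), while $Z(H)$ is a $p$-group. So $H^i(K;Z(H))=0$ for $i>0$. Hence there is an extension $H_1$ of $H$ by $K$ with outer action the inclusion $K\le\Out(H)$, and it is unique up to equivalence. Since $K$ is normal in $\Out(H)$, uniqueness implies that each automorphism of $H$ extends to $H_1$. Also, $H_1=HC_{H_1}(S)$ because $K\le\Ker(\kb_H)$. So $H_1$ has the same fusion and linking systems as $H$ \cite[Lemma 1.5]{BMO}, and $\kappa_{H_1}$ is onto.

By construction, $C_{H_1}(H)=Z(H)$. The group $O_{p'}(H_1)$ centralizes $H$, as does any component of $H_1$ not contained in $H$. Also $O_p(H_1)\le H$. Thus $O_{p'}(H_1)=1$ and $F^*(H_1)=F^*(H)$.

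Repeating this gives a chain $H\nsg H_1\nsg H_2\nsg\cdots$ of groups with the same generalized Fitting subgroup $F$. Since $C_{H_i}(F)\le F$, we have $|H_i|\le|Z(F)|\cdot|\Aut(F)|$. So $H_{i+1}=H_i$ for some $i$, which means that $\kappa_{H_i}$ is injective. Take $G=H_i$.
\end{proof}

\section{Background on groups of Lie type}\label{s:Lie}

\begin{Not}\label{n:G}
Assume \eqref{star}, with $G$ of universal type. Write $G=C_{\Gb}(\sigma)$, where $\Gb$ is simple and simply connected and $\sigma$ is a standard Steinberg endomorphism.
\begin{enuma}
\item Let $\Tb$ be the standard maximal torus, $W$ the Weyl group, and $w_0\in W$ the longest element. Let $Y$ be the cocharacter lattice of $\Tb$ tensored with $\Z_p$, and set $V=\Q_p\otimes Y$. We identify $V/Y$ with the $p$-power torsion in $\Tb$.

\item Let $\psi_{q_0}$ be the field endomorphism, which acts on $Y$ as the scalar $q_0$. Let $\Gamma$ be the group of algebraic graph automorphisms, and let $\gamma_0\in\Gamma$ be the element which acts on $Y$ as $-w_0$. Call $\Gb$ \emph{special} if its type and characteristic are $(B_2,2)$, $(G_2,3)$, or $(F_4,2)$. There is then a graph endomorphism $\psi$ with $\psi^2=\psi_{q_0}$.

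\item Set $\calx=\gen\psi$ if $\Gb$ is special, and $\calx=\gen{\psi_{q_0}}\times\Gamma$ otherwise. This is a group of automorphisms of the abstract group $\Gb$, and we regard $W\calx$ as a subgroup of $\GL(Y)$. Either $\sigma=\psi_{q_0}^f\gamma$ with $\gamma\in\Gamma$, or $\sigma=\psi^f$ with $f$ odd.

\item Set $\cald=\Outdiag(G)$ and $X=C_\calx(\sigma)/\gen\sigma$, and let $\Phi\le X$ be generated by $\psi_{q_0}$. Set $\calf=\calf_S(G)$ and $\call=\call_S^c(G)$.
\end{enuma}
\end{Not}

By Steinberg's theorem \cite[Theorem 2.5.12]{GLS}, $\Out(G)=\cald\rtimes X$. If $G$ is twisted, then $X=\Phi$. If $G$ is untwisted, then $X=\gen\psi\cong C_{2f}$ when $\Gb$ is special, and $X=\Phi\times\Gamma\cong C_f\times\Gamma$ otherwise.

For $w\in W$ with representative $\dot w$, set $\sigma_w=c_{\dot w}\sigma$. By the Lang--Steinberg theorem, $G$ is $\Gb$-conjugate to $C_{\Gb}(\sigma_w)$. We identify the two groups when $w$ has been chosen.

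\begin{Lem}\label{l:torus}
Assume Notation \ref{n:G}, and fix $w\in W$. Set $A=O_p(C_{\Tb}(\sigma_w))=C_{V/Y}(w\sigma)$. Let $R\le W$ be generated by the reflections in those roots which are trivial on $A$.
\begin{enuma}
\item Each class in $\cald$ contains an automorphism which centralizes $A$.
\item Let $y=vx$, where $v\in W$ and $x\in C_\calx(\sigma)$. Assume $y(A)=A$ and $[y,w\sigma]\in R$. Then $y|_A$ extends to an automorphism of $G$ whose image in $X$ is the class of $x$. If $x=1$, then $y|_A\in\Aut_G(A)$.
\item Each element of $\Aut_G(A)$ is the restriction of some $v\in W$ with $[v,w\sigma]\in R$.
\item The scalars $q_0$ and $-1$ on $A$ extend to automorphisms of $G$ whose images in $X$ are $\psi_{q_0}$ and $\gamma_0$, respectively.
\end{enuma}
\end{Lem}

\begin{proof}
Point (a) holds since $\Inndiag(G)=\Aut_{\Gb}(G)=\Aut_{\Tb}(G)\Inn(G)$ \cite[Proposition 3.5]{BMO}. Set $C=C_{\Gb}(A)^0$. This group is connected, reductive, and $\sigma_w$-invariant, with maximal torus $\Tb$ and Weyl group $R$ \cite[Proposition 2.5]{BMO}.

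\textbf{(b) } Set $\beta=c_{\dot v}x$. Since $x$ commutes with $\sigma$, we have $\beta\sigma_w\beta^{-1}=c_n\sigma_w$ for some $n\in N_{\Gb}(\Tb)$ which represents $[y,w\sigma]$. Thus $n\in C$. By the Lang--Steinberg theorem, $n=h^{-1}\sigma_w(h)$ for some $h\in C$. Then $c_h\beta$ commutes with $\sigma_w$, and hence normalizes $G$. It acts on $A$ as $y$, and its image in $X$ is that of $x$ by \cite[Proposition 3.6(c)]{BMO}. The last statement follows from (a).

\textbf{(c) } Each $g\in N_G(A)$ normalizes $C$, so $n=hg\in N_{\Gb}(\Tb)$ for some $h\in C$. Then $n\sigma_w(n)^{-1}=h\sigma_w(h)^{-1}\in N_C(\Tb)$. The image $v\in W$ of $n$ is as required.

\textbf{(d) } Apply (b) to the central elements $\psi_{q_0}$ and $w_0\gamma_0=-1$ of $W\calx$.
\end{proof}

We now collect what we need from \cite{BMO}. A star marks objects attached to $G^*$.

\begin{Thm}[{\cite{BMO}}]\label{t:BMO}
Assume Notation \ref{n:G}. Then $\mu_G$ is an isomorphism. If $S$ is nonabelian, there is a group $G^*$ as in Notation \ref{n:G}, in some characteristic $q_0^*\ne p$, such that $G^*\sim_pG$ and $\kappa_{G^*}$ is split surjective. More precisely, the following hold for nonabelian $S$.
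\begin{enuma}
\item Let $p$ be odd, and assume $G\not\cong{}^3D_4(q)$. Then $G^*$ can be chosen so that it is not a triality group and $q_0^*$ generates $(\Z/p^2)^\times$. When $p=3$, we can also arrange that $q_0^*=2$ if $G^*$ has type $F_4$, and that $G^*=E_6(q^*)$ with $q^*\equiv1\pmod3$ if it has type $E_6$.

\item If $p=3$ and $G\cong{}^3D_4(q)$, then $\Out(\call)$ is cyclic of order $(q^2-1)_3$.

\item If $p=2$ and $G\cong G_2(q)$ or ${}^3D_4(q)$, then $\Out(\call)$ is cyclic of order $\frac14(q^2-1)_2$.

\item Let $p=2$, and assume $G$ is not as in (c). Write $\sigma=\psi_{q_0}^f\gamma$, and let $\eta=\pm1$ be congruent to $q$ modulo $4$. Set $f^*=\frac18(q^2-1)_2$. Set $q^*=5$ if $f^*=1$, and $q^*=3^{f^*}$ otherwise. Set $\gamma^*=\gamma$ if $\eta=1$, and $\gamma^*=\gamma\gamma_0$ otherwise. Then we can take for $G^*$ the group with the same root system as $G$, defined over $\F_{q^*}$ and twisted by $\gamma^*$. For this group, $\Ker(\kappa_{G^*})=O_{2'}(\cald^*)$.

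Let $A^*$ be the Sylow $2$-subgroup of the standard torus of $G^*$. Unless $G\cong\Sp_{2n}(q)$ $(n\ge1)$ with $q\equiv\pm3\pmod8$, $A^*$ is the unique abelian subgroup of maximal order in a Sylow $2$-subgroup of $G^*$, and $\kb_{G^*}(\cald^*)$ is the group $\Delta$ of Lemma \ref{l:rho} for $A^*$.
\end{enuma}
\end{Thm}

\begin{proof}
All references are to \cite{BMO}. The first two statements are Theorem B, together with Proposition 1.6 for abelian $S$. (The map $\mu_G$ depends only on the fusion system, by uniqueness of linking systems.) For (a), see Propositions 1.10 and 6.8; for ${}^2F_4(q)$, take $G^*=G$ and use Proposition 6.9. Point (b) is in Proposition 6.9 and its proof. For (c) and (d), see Theorem 1.8, Lemma 5.8, and Propositions 5.12, 5.15(a), 6.2, and 6.3. In (c), the group $G^*$ is $G_2(3^{f^*})$ with $f^*=\frac18(q^2-1)_2$. The equivalences between fusion systems used there come from \cite{BMO1}.
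\end{proof}

From now on, we use $\mu_G$ to identify $\Out(\call)$ with $\Out(\calf)$, and $\kappa_G$ with $\kb_G$.

\section{The relative Weyl group at odd primes}\label{s:refl}

\begin{Hyp}\label{h:odd}
Assume Notation \ref{n:G}. Assume that $p$ is odd, and that $G\not\cong{}^3D_4(q)$ if $p=3$.
\end{Hyp}

These hypotheses hold throughout the section. The description of Sylow subgroups by reflection groups goes back to Brou\'e and Malle \cite{BM}, and is carried out in general by Enguehard and Michel \cite{EM}. We derive the form we need, using a $p$-adic factorization of $\sigma$ as in \cite{BrM}.

For a finite reflection group $R$ on $V$, let $J(R)$ be the graded space of indecomposable polynomial invariants. We use the following facts, for an element $\theta$ of finite order which normalizes $R$.
\begin{enumerate}[label=(R\arabic*),itemsep=4pt]
\item The maximal members of the set $\{C_V(v\theta)\mid v\in R\}$ form a single $R$-orbit, and have the same dimension as $C_{J(R)}(\theta)$ \cite[Theorems 3.4 \& 6.2]{Sp}.
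\item If $V_0$ is one of them, then $R_0=N_R(V_0)/C_R(V_0)$ is a reflection group on $V_0$, and restriction of polynomials induces an isomorphism $C_{J(R)}(\theta)\cong J(R_0)$ (see \cite{LS} or \cite[Chapter 12]{LT}).
\item The pointwise stabilizer in $R$ of a subspace is generated by reflections (Steinberg).
\end{enumerate}

One of $\sigma$, $\sigma^2$, $\sigma^3$ acts on $Y$ as a scalar, and the last is needed only when $p\ne3$. So we can write $\sigma=\theta_0u$ in $\GL(Y)$, where $u\in1+p\Z_p$ is a scalar and $\theta_0$ has finite order prime to $p$. Here $v_p(u-1)=v_p(q^{p-1}-1)=a$.

Choose $w\in W$ so that $\theta=w\theta_0$ has a fixed subspace $V_0$ of maximal dimension. The $p'$-part of $\theta$ lies in $W\theta_0$ and fixes $V_0$, so we may assume $\theta$ has order prime to $p$. Set
\[ L=V_0\cap Y,\qquad r=\dim(V_0),\qquad W_0=N_W(V_0)/C_W(V_0),\qquad J_0=C_{J(W)}(\theta_0). \]
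By (R2), $W_0\le\GL(L)$ is a reflection group, and its degrees $d_1,\dots,d_r$ are those of $J_0$. Set $m=\gcd(d_1,\dots,d_r)$. Let $A$ and $R$ be as in Lemma \ref{l:torus} for this $w$.

\begin{Lem}\label{l:Sylow}
We have $A=p^{-a}L/L$. The group $W_0$ acts faithfully on $\Omega_1(A)$, and $\Aut_G(A)=W_0$. We can choose $S$ so that $A\nsg S$, and then $C_S(\Omega_1(A))=A$ and $|S/A|=|W_0|_p$. In particular, $S$ is abelian if and only if $p\nmid|W_0|$.
\end{Lem}

\begin{proof}
Since $\theta$ has order prime to $p$, we have $Y=L\oplus L'$ with $\theta-1$ invertible on $L'$. So $w\sigma-1=\theta u-1$ is invertible on $L'$, and equals $u-1$ on $L$. This gives $A$. The action on $\Omega_1(A)\cong L/pL$ is faithful because $p$ is odd and $W_0$ is finite.

By (R3), $C_W(V_0)\le R$. If $v\in N_W(V_0)$, then $[v,w\sigma]=[v,\theta]\in C_W(V_0)$. So $W_0\le\Aut_G(A)$ by Lemma \ref{l:torus}(b).

Conversely, by Lemma \ref{l:torus}(c), each element of $\Aut_G(A)$ is induced by some $v\in W$ with $v\theta v^{-1}\in R\theta$. Both $V_0$ and $vV_0$ are then fixed spaces of elements of $R\theta$, of the largest possible dimension. By (R1), applied to $R$, some element of $Rv$ normalizes $V_0$. Since $R$ centralizes $A$, this shows that $v|_A\in W_0$.

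Up to a power of $q_0$ and a sign, $|G|$ is the product of the numbers $\lambda-1$, as $\lambda$ runs over the eigenvalues of $\sigma$ on $J(W)$ \cite[\S\,14.3]{Ca}. In degree $d$ these have the form $\zeta u^d$, where $\zeta$ is an eigenvalue of $\theta_0$. Such a factor is a $p$-adic unit unless $\zeta=1$, and $v_p(u^d-1)=a+v_p(d)$. So $|G|_p=p^{ar}(d_1\cdots d_r)_p=|A|\cdot|W_0|_p$. Hence $N_G(A)$ contains a Sylow $p$-subgroup of $G$, and $A\in\Syl_p(C_G(A))$. The remaining statements follow.
\end{proof}

The groups $W_0$ are known; see \cite{BMM1} and \cite{EM}. They are absolutely irreducible, and are given in Table \ref{tb:W0}. In all cases not shown there, $r=1$ and $W_0\cong C_m$.

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}\hline
G & e & W_0\\\hline\hline
\SL_n^\eta(q) & \ord_p(\eta q) & \Sigma_n\text{ if }e=1;\quad G(e,1,[n/e])\text{ if }e>1\\
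\Sp_{2n}(q),\ \Spin_{2n+1}(q) & \ord_p(q^2) & G(2e,1,[n/e])\\
\Spin_{2n}^\eta(q)\ (n\ge4) & \ord_p(q^2) & G(2e,2,n/e)\text{ if }q^n\equiv\eta\ (\mathrm{mod}\ p);\\
&& G(2e,1,[(n-1)/e])\text{ otherwise}\\\hline
G_2(q) & \ord_p(q) & 1,2\colon W(G_2)\\
{}^3D_4(q) & \ord_p(q) & 1,2\colon W(G_2);\quad 3,6\colon G_4\\
F_4(q) & \ord_p(q) & 1,2\colon W(F_4);\quad 3,6\colon G_5;\quad 4\colon G_8\\
E_6^\eta(q) & \ord_p(\eta q) & 1\colon W(E_6);\quad 2\colon W(F_4);\quad 3\colon G_{25};\\
&& 4\colon G_8;\quad 6\colon G_5\\
E_7(q) & \ord_p(q) & 1,2\colon W(E_7);\quad 3,6\colon G_{26};\quad 4\colon G_8\\
E_8(q) & \ord_p(q) & 1,2\colon W(E_8);\quad 3,6\colon G_{32};\quad 4\colon G_{31};\\
&& 5,10\colon G_{16};\quad 8\colon G_9;\quad 12\colon G_{10}\\
{}^2F_4(q) & \ord_p(q) & 1\colon W(I_2(8));\quad 2\colon G_{12};\quad 4\colon G_8\\\hline
\end{array} \]
\caption{In the lower half, $W_0$ is listed by the value of $e$.}\label{tb:W0}
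\end{table}

The scalars in $W_0$ form the subgroup $C_m\le\Z_p^\times$ of order $m$. From the degrees, one reads off that
\begin{equation}\label{e:m}
m\mid\lcm(2,\ord_p(q)),\quad\text{except that $m=6$ if $G\cong{}^2G_2(q)$ and $p\mid(q+1)$.}
\end{equation}
Recall the group $Q$ from the introduction. Let
\[ U=\Z_p^\times\big/C_m(1+p^a\Z_p)\le Z(Q) \]
be the subgroup of classes of scalars, and set $\cale=Q/U$. Thus $U$ is cyclic of order $(p-1)p^{a-1}/m$.

\begin{Lem}\label{l:Q}
\begin{enuma}
\item The natural map $Q\to N_{\Aut(A)}(W_0)/W_0$ is injective. It is bijective if $p\nmid|W_0|$.
\item If $W_0$ is $G(2,2,4)$ or $G(4,2,2)$, then $\cale\cong\Sigma_3$. If $W_0$ is any other $G(2e,2,r)$ with $r$ even, or is one of
\[ W(B_2),\quad W(G_2)\ (\text{with }p\ne3),\quad W(F_4),\quad G_5,\quad W(I_2(8)), \]
then $|\cale|=2$. In all other cases, $\cale=1$.
\end{enuma}
\end{Lem}

\begin{proof}
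\textbf{(a) } Suppose $n$ normalizes $W_0$ and $n\equiv1\pmod{p^a}$. Then $[n,W_0]\le W_0$ acts trivially on $L/pL$, and so is trivial. Hence $n$ is a scalar in $1+p^a\Z_p$. This proves injectivity.

Now assume $p\nmid|W_0|$. An element of $N_{\Aut(A)}(W_0)$ is a module isomorphism from $L/p^aL$ to its twist by an automorphism of $W_0$. Since $L$ is projective, it lifts to an isomorphism from $L$ to the twist of $L$.

\textbf{(b) } The group $\cale$ embeds in the group $\overline N\le\Out(W_0)$ of classes of automorphisms which preserve the character of $V_0$. This group was computed in \cite[Proposition 3.13]{BMM2}; see also \cite[\S\,3]{MM}. For the groups $W_0$ which occur here, $\overline N$ is as claimed for $\cale$, except that $|\overline N|=2$ for $W(G_2)$ at all primes. Each element of $\overline N$ is induced by an element of $\GL(V_0)$, since characters determine $\Q_pW_0$-modules.

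If $L/pL$ is irreducible, then all invariant lattices in $V_0$ are multiples of $L$, and so $\cale=\overline N$. This applies when $p\nmid|W_0|$. It applies to $G(2e,2,r)$ for $r\ge4$: its diagonal subgroup has order prime to $p$, and acts by $r$ distinct characters which are permuted transitively. So it also applies to $W(F_4)\ge G(2,2,4)$.

The only remaining case with $\overline N\ne1$ is $W(G_2)$ with $p=3$. Here the outer automorphism is induced by a $2\times2$ matrix of determinant $\pm3$. No scalar multiple of this matrix has unit determinant, so $\cale=1$.
\end{proof}

We next define $\chi$. For $x\in C_\calx(\sigma)$, by (R1), there is $v\in W$ with $vx(V_0)=V_0$. The class of $vx|_L$ in $Q$ is independent of $v$, and is trivial when $x=\sigma$. So we get a homomorphism
\[ \chi\colon X\longrightarrow Q. \]
Since $[vx,w\sigma]\in C_W(V_0)\le R$, Lemma \ref{l:torus}(b) shows that $vx|_A$ extends to an automorphism of $G$ with image $x$ in $X$.

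\begin{Lem}\label{l:chi}
\begin{enuma}
\item $\chi(\psi_{q_0})=[q_0]$ and $\chi(\gamma_0)=[-1]$.
\item Let $G=\Spin_{2n}^+(q)$ with $n\ge4$ even. If $q^n\not\equiv1\pmod p$, then $\chi(\Gamma)=1=\cale$. Otherwise, $\chi$ induces an isomorphism $\Gamma\cong\cale$.
\item Let $\Gb$ be special and $G$ untwisted. If $\cale\ne1$, then $\chi(\psi)\notin U$. If $\cale=1$, then $\chi(\psi)=[1+\sqrt{-1}]$ in types $B_2$ and $F_4$, and $\chi(\psi)=[\sqrt{-3}]$ in type $G_2$.
\item $\Ker(\chi)$ has order prime to $p$.
\item $\chi(X)\nsg Q$. Also, $U/(U\cap\chi(X))\cong\Z_p^\times/\Lambda$, and $[Q:U\chi(X)]=\gee$.
\end{enuma}
\end{Lem}

\begin{proof}
Point (a) is clear. For (b) and (c), we first claim that an element $n\in N_{\GL(V_0)}(W_0)$ which acts trivially on $J(W_0)$ lies in $W_0$. Some power of $n$ is a scalar, and that scalar acts trivially on $J(W_0)$. So $n$ has finite order, and therefore fixes all invariant polynomials. It thus preserves each $W_0$-orbit. Since $V_0$ is not a finite union of proper subspaces, $n\in W_0$.

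Together with (R2), this shows that for $x$ and $v$ as above and $s\in\Z_p^\times$,
\begin{equation}\label{e:scalar}
vx|_L\in sW_0\quad\iff\quad\text{$x$ acts on $J_0$ as $s^d$ in each degree $d$.}
\end{equation}

\textbf{(b) } The group $\Gamma$ acts trivially on $J(W)$ in all degrees other than $n$. The part in degree $n$ is $2$-dimensional, and no nontrivial element of $\Gamma$ acts on it as a scalar. If $q^n\not\equiv1$, then $J_0$ is zero in degree $n$. So $\chi(\Gamma)=1$ by \eqref{e:scalar}, and $\cale=1$ by Lemma \ref{l:Q}.

If $q^n\equiv1$, then $J_0$ contains the whole part in degree $n$, so $\Gamma$ injects into $\cale$. Here $W_0=G(2e,2,r)$ with $n=er$. The group $\cale$ is thus nontrivial, so $r$ is even, and $|\cale|=|\Gamma|$ by Lemma \ref{l:Q}.

\textbf{(c) } The eigenvalues of $\psi$ on $J(W)$ are as follows \cite[\S\,14.3]{Ca}:
\[ \begin{array}{l|l|l}
&\text{degrees}&\text{eigenvalues}\\\hline
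B_2&2,\ 4&2,\ -4\\
G_2&2,\ 6&3,\ -27\\
F_4&2,\ 6,\ 8,\ 12&2,\ -8,\ 16,\ -64.
\end{array} \]
If $\cale\ne1$, then $J_0$ contains the degrees $\{2,4\}$, $\{2,6\}$, or $\{6,12\}$, respectively, and \eqref{e:scalar} has no solution $s$. If $\cale=1$, then either the type is $B_2$ or $F_4$ and $4\mid\ord_p(q)$, or the type is $G_2$ and $3\mid\ord_p(q)$. In the first case, all degrees of $J_0$ are multiples of $4$, and $s=1+\sqrt{-1}$ is a solution since $s^4=-4$. In the second, $J_0$ lies in degree $6$, and $s=\sqrt{-3}$ is a solution.

\textbf{(d) } We have $|\Phi|_p=f_p$ and $a=v_p(q_0^{p-1}-1)+v_p(f)$. So the order of $[q_0]\in U$ has $p$-part $f_p$, and $\chi$ is injective on $O_p(\Phi)$. This is a Sylow $p$-subgroup of $X$ unless $p=3$ and $G=\Spin_8^+(q)$. In that case, $\Ker(\chi)\le\Phi$ by (b).

\textbf{(e) } Except in the cases covered by (b) and (c), $X$ is generated by $\psi_{q_0}$ and $\gamma_0$, and so $\chi(X)\le U$. By Table \ref{tb:W0}, the groups $G(2e,2,r)$ with $r$ even occur only in (b): if $r$ is even, then $n=er$ is even and $q^n\equiv1$. So $U\chi(X)\ne Q$ exactly when $W_0$ is one of the five groups displayed in Lemma \ref{l:Q}(b) and $G$ is not as in (c), and then the index is $2$. By Table \ref{tb:W0}, these are the entries of Table \ref{tb:eps} with $p$ odd. Normality follows: either $|\cale|\le2$ and $Q$ is abelian, or $Q=U\chi(X)$ with $U$ central.

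By (a)--(c), the group $U\cap\chi(X)$ is generated by $[-1]$ and $[q_0]$, together with $\chi(\psi)$ in case (c) when $\cale=1$. By \eqref{e:m}, $C_m(1+p^a\Z_p)\le\cl{-1,q}$, apart from the Ree groups mentioned there, for which $\omega$ must be added. Hence the preimage of $U\cap\chi(X)$ in $\Z_p^\times$ is $\Lambda$.
\end{proof}

The last two lemmas of the section show that $A$, and the type of $W_0$, can be recovered from $\calf$.

\begin{Lem}\label{l:A}
Among the abelian subgroups of $S$ of maximal rank, those of largest order are precisely the $N_G(S)$-conjugates of $A$.
\end{Lem}

\begin{proof}
We may assume $S\ne A$. By \cite[10-2(1,2)]{GL}, $\Omega_1(A)$ is the only elementary abelian subgroup of rank $r$ in $S$, unless $p=3$ and $G$ is $\SL_3^\eta(q)$, $G_2(q)$, or ${}^2F_4(q)$. When it is the only one, every abelian subgroup of maximal rank lies in $C_S(\Omega_1(A))=A$.

In the exceptional cases, $r=2$ and $|S/A|=3$. An element $x\in S\smallsetminus A$ acts on $L$ with characteristic polynomial $t^2+t+1$, so $|C_A(x)|=3$. Hence abelian subgroups not contained in $A$ have order at most $9$, and we are done if $a\ge2$. If $a=1$, then $S$ is extraspecial of order $27$, and lies in a subgroup $\SL_3^\eta(q)\le G$ with $q\equiv\eta\pmod3$. That subgroup contains $S\rtimes Q_8$, which permutes the four subgroups of order $9$ in $S$ transitively.
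\end{proof}

\begin{Lem}\label{l:type}
Among the groups $W_0$ which occur with $p\mid|W_0|$, the Shephard--Todd type is determined by $r$ and $|W_0|$.
\end{Lem}

\begin{proof}
By Table \ref{tb:W0}, the possibilities are $\Sigma_{r+1}$; $G(k,1,r)$ and $G(2e,2,r)$ with $k\ge2$ and $r\ge3$; and
\[ W(G_2),\ G_{12},\ W(F_4),\ G_{31},\ W(E_6),\ W(E_7),\ W(E_8), \]
of ranks $2,2,4,4,6,7,8$. The corresponding values of $|W_0|/r!$ are $r+1$; $k^r$ and $2^{r-1}e^r$; and $6$, $24$, $48$, $1920$, $72$, $576$, $17280$. For fixed $r$, the only coincidence is between $\Sigma_4$ and $G(2,2,3)$, which are the same reflection group.
\end{proof}

\section{The cross characteristic case: odd primes}\label{s:odd}

\begin{Prop}\label{p:odd}
Assume Hypotheses \ref{h:odd}. Then $\Ker(\kappa_G)=O_{p'}(\cald)\rtimes\Ker(\chi)$, and $\Out(\call)\cong O_p(\cald)\rtimes Q$ with the action described in Theorem \ref{ThB}(b). The image of $\kappa_G$ is normal, and $\Coker(\kappa_G)\cong Q/\chi(X)$. This last group is an extension of $\Z_p^\times/\Lambda$ by $C_\gee$, as in Theorem \ref{ThA}.
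\end{Prop}

\begin{proof}
The last statement is Lemma \ref{l:chi}(e). By Lemmas \ref{l:Sylow} and \ref{l:A}, we can apply Lemma \ref{l:rho}. This gives $\rho\colon\Out(\calf)\to N_{\Aut(A)}(W_0)/W_0$, with kernel the $p$-group $\Delta$. We regard $Q$ as a subgroup of the target, by Lemma \ref{l:Q}(a).

\smallskip\noindent\textbf{Step 1: } By Lemma \ref{l:torus}(a) and the definition of $\chi$, the composite $\rho\kappa_G$ is trivial on $\cald$ and equals $\chi$ on $X$. So $\kappa_G^{-1}(\Delta)=\cald\rtimes\Ker(\chi)$. The groups $O_{p'}(\cald)$ and $\Ker(\chi)$ have order prime to $p$ (Lemma \ref{l:chi}(d)), and so map trivially to $\Delta$. On the other hand, $O_p(\cald)$ injects by Lemma \ref{l:adj}(a). This gives the kernel, and shows that
\begin{equation}\label{e:image}
\Delta\cap\Img(\kappa_G)=\kappa_G(O_p(\cald))\cong O_p(\cald),\qquad
\Img(\kappa_G)\cong O_p(\cald)\rtimes\chi(X).
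\end{equation}

If $S=A$ is abelian, then $N_G(S)$ controls fusion. So $\rho$ is an isomorphism onto $N_{\Aut(A)}(W_0)/W_0=Q$, by Lemma \ref{l:Q}(a). Then $O_p(\cald)=1$ by \eqref{e:image}, and we are done.

\smallskip\noindent\textbf{Step 2: } Now assume $S$ is nonabelian. Then $G\not\cong{}^3D_4(q)$ by Table \ref{tb:W0}. Choose $G^*$ as in Theorem \ref{t:BMO}(a); it also satisfies Hypotheses \ref{h:odd}. By Lemma \ref{l:A}, we can identify the fusion systems of $G$ and $G^*$ in such a way that $A=A^*$. Then $a=a^*$, $r=r^*$, and $W_0=W_0^*$ as subgroups of $\Aut(A)$. The maps $\rho$ agree, and $U=U^*$ is the group of classes of scalar automorphisms of $A$. By Lemma \ref{l:type}, $W_0$ and $W_0^*$ have the same type, so $|Q|=|Q^*|$.

Since $\kappa_{G^*}$ is onto, \eqref{e:image} gives $\Delta\cong O_p(\cald^*)$. By Lemma \ref{l:adj}(a),
\[ |O_p(\cald^*)|=|Z(\calf)|=|O_p(\cald)|. \]
So $\Delta\le\Img(\kappa_G)$, by \eqref{e:image} for $G$.

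The only entries in Table \ref{tb:eps} with $p$ odd and $p\mid|W_0|$ are those with $p=3$ and $W_0=W(F_4)$. By the choice of $G^*$, we therefore have $\gee^*=1$, and also $\Lambda^*=\Z_p^\times$. Hence $\Img(\rho)=\chi^*(X^*)=Q^*$ by Lemma \ref{l:chi}(e), and
\[ \Out(\calf)\cong O_p(\cald^*)\rtimes Q^*,\qquad\Img(\kappa_G)=\rho^{-1}(\chi(X)). \]

\smallskip\noindent\textbf{Step 3: } It remains to compare $Q$ with $Q^*$. If $\gee=1$, then $Q=U\chi(X)\le\Img(\rho)=Q^*$, and so $Q=Q^*$. If $\gee=2$, then $p=3$, $W_0=W(F_4)$, $O_p(\cald)=1$, and $\chi(X)\le U$. As seen in the proof of Lemma \ref{l:Q}, the reflection representation of $W(F_4)$ has only one invariant lattice up to scalars. So there is an isomorphism $Q\cong Q^*$ which is the identity on $U$. In both cases, the image of $\kappa_G$ is normal with quotient $Q/\chi(X)$.

Finally, suppose $O_p(\cald^*)\ne1$. Then this group is cyclic, and $W_0$ is $\Sigma_n$ (with $p\mid n$) or $W(E_6)$. So $Q=U=(\Z/p^a)^\times$. This group is generated by $\chi^*(\psi_{q_0^*})=[q_0^*]$, and $\psi_{q_0^*}$ acts on $\cald^*$ as the $q_0^*$-th power map \cite[Theorem 2.5.12]{GLS}.
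\end{proof}

\begin{Prop}\label{p:split}
Assume Hypotheses \ref{h:odd}, and assume that $\kappa_G$ is onto. Then $\kappa_G$ splits if and only if $\chi$ splits, and this holds if and only if the relevant condition (i) or (ii) of Theorem \ref{ThC} is satisfied.
\end{Prop}

\begin{proof}
If $X_1$ is a complement to $\Ker(\chi)$ in $X$, then $O_p(\cald)X_1$ is a complement to $\Ker(\kappa_G)$. Conversely, a complement $H$ to $\Ker(\kappa_G)$ has index prime to $p$, and so contains $O_p(\cald)$. Then $H\cap\cald=O_p(\cald)$, and $\chi$ maps $H\cald/\cald$ isomorphically onto $Q$. This proves the first statement. Condition (ii) is the criterion for a surjection of cyclic groups to split.

Now let $G$ be as in (i), so that $X=\Phi\times\Gamma$ and $\cl{-1,q_0}=\Z_p^\times$. By Table \ref{tb:W0}, $m=\ord_p(q)$ if $m$ is odd, and $m=\lcm(2,\ord_p(q))$ if $m$ is even. If $G$ has type $D_n$ with $n$ even, then by Lemma \ref{l:chi}(b), either $\Gamma\le\Ker(\chi)$ or $\Ker(\chi)\le\Phi$. Either way, $\chi$ splits if and only if $\Phi\to U$ does. In the other types, $\Gamma=\gen{\gamma_0}$ and $Q=U$. So in all cases, we must decide when the surjection of abelian groups
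\[ \Phi\times\gen{\gamma_0}\longrightarrow U,\qquad\psi_{q_0}\mapsto[q_0],\quad\gamma_0\mapsto[-1] \]
splits. We do this one prime $\ell$ at a time. At $\ell=p$ it is an isomorphism.

For odd $\ell\ne p$, we have $|U|_\ell=\min\{f_\ell,(p-1)_\ell\}$. The map splits at $\ell$ exactly when this number is $1$ or $f_\ell$; that is, when $\ell\nmid(p-1)$ or $f_\ell\le(p-1)_\ell$.

Let $\ell=2$. If $p\equiv3\pmod4$, then $O_2(U)$ is generated by $[-1]$, and the map splits at $2$. If $p\equiv1\pmod4$, then $q_0$ is a nonsquare modulo $p$. So $|U|_2=\min\{f_2,k\}$, where $k=(p-1)_2$ if $m$ is odd, and $k=\frac12(p-1)_2\ge2$ if $m$ is even. If $f_2\le k$, then $O_2(\Phi)$ maps isomorphically onto $O_2(U)$. If $f_2>k$, then $[-1]$ is a square in the nontrivial group $O_2(U)$. So each element which maps to a generator of $O_2(U)$ has order divisible by $f_2$, and the map does not split. Together, these give condition (i).
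\end{proof}

\begin{Prop}\label{p:triality}
Assume Notation \ref{n:G}, with $p=3$ and $G\cong{}^3D_4(q)$. Then $\Ker(\kappa_G)=O_{3'}(\Out(G))$ has a complement in $\Out(G)$, and $\Coker(\kappa_G)\cong\Z_3^\times/\cl{-1,q_0}$.
\end{Prop}

\begin{proof}
The group $\Out(G)$ is cyclic of order $3f$. By Theorem \ref{t:BMO}(b), $\Out(\call)$ is cyclic of order $(q^2-1)_3=(q_0^2-1)_3\cdot f_3$. By Lemma \ref{l:adj}(a), the kernel is $O_{3'}(\Out(G))$, and the image has order $3f_3$. So the cokernel is cyclic of order $\frac13(q_0^2-1)_3$, as is $\Z_3^\times/\cl{-1,q_0}$.
\end{proof}

\section{The cross characteristic case: the prime $2$}\label{s:two}

When $p=2$, we always have $\Lambda=\cl{-1,q_0}$. The group $\Z_2^\times/\Lambda$ is cyclic of order $j=\frac18(q_0^2-1)_2$.

\begin{Prop}\label{p:two}
Assume Notation \ref{n:G}, with $p=2$. Then $\Ker(\kappa_G)=O_{2'}(\Out(G))$, and this subgroup has a complement in $\Out(G)$. The image of $\kappa_G$ is normal, and $\Coker(\kappa_G)$ is cyclic of order $\gee j$.
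\end{Prop}

\begin{proof}
By Lemma \ref{l:adj}(a), $\Ker(\kappa_G)$ has odd order. Whenever $\Out(\call)$ is a $2$-group, the kernel is therefore a normal $2$-complement in $\Out(G)$, and the first statement holds. Set $f^*=\frac18(q^2-1)_2$. Then $f^*=j\cdot f_2$.

\smallskip\noindent\textbf{Case 1: } Assume $S$ is abelian. Then $G\cong{}^2G_2(q)$, $S\cong C_2^3$, and $\Aut_G(S)\cong C_7\rtimes C_3$ is self-normalizing in $\GL_3(2)$. So $\Out(\call)=1$, and $\gee=j=1$.

\smallskip\noindent\textbf{Case 2: } Assume $G\cong G_2(q)$ or ${}^3D_4(q)$. By Theorem \ref{t:BMO}(c), $\Out(\call)$ is cyclic of order $2f^*$. The image of $\kappa_G$ has order $|\Out(G)|_2$. This is $2f_2$ for $G_2(3^f)$, and $f_2$ for the other groups. So the cokernel has order $\gee j$.

\smallskip\noindent\textbf{Case 3: } In all other cases, $\gee=1$. Let $\eta$, $q^*$, $\gamma^*$, and $G^*$ be as in Theorem \ref{t:BMO}(d), and identify the fusion systems of $G$ and $G^*$. Then $\Out(\call)\cong O_2(\cald^*)\rtimes X^*$, and this is a $2$-group unless $G\cong\Spin_8^+(q)$. Whether or not the groups are twisted,
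\[ |X|_2=f_2\cdot|\Gamma|_2\qquad\text{and}\qquad|X^*|_2=f^*\cdot|\Gamma|_2. \]
Also $|O_2(\cald)|=|Z(\calf)|=|O_2(\cald^*)|$ by Lemma \ref{l:adj}(a). Hence
\begin{equation}\label{e:index}
[\Out(\call):\Img(\kappa_G)]_2=f^*/f_2=j.
\end{equation}
If $G\cong\Sp_{2n}(q)$ with $q\equiv\pm3\pmod8$, then $j=1$ and we are done. So we exclude these groups.

Apply Lemma \ref{l:torus} with $w=1$ if $\eta=1$, and with $w=w_0$ if $\eta=-1$. Then $w\sigma$ acts on $Y$ as $\eta q\gamma^*$. Now $\gamma^*$ permutes a basis of $Y$, with orbits of length at most $2$. Also, $\eta q$ and $q^*$ are both $1$ modulo $4$, and $v_2(\eta q-1)=v_2(q^*-1)$. So
\[ |A|=\bigl(\det(\eta q\gamma^*-1)\bigr)_2=\bigl(\det(q^*\gamma^*-1)\bigr)_2=|A^*|. \]
We may assume $A\le S$. Then $A=A^*$ is the unique abelian subgroup of maximal order in $S$, and Lemma \ref{l:rho} applies. By Lemmas \ref{l:torus}(a) and \ref{l:adj}(a), $\kappa_G$ embeds $O_2(\cald)$ in $\Delta$. Since $\Delta=\kappa_{G^*}(\cald^*)$ has the same order, $\Delta\le\Img(\kappa_G)$.

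We have $\cl{-1,q_0^*}=\Z_2^\times$. So by Lemma \ref{l:torus}(d), applied to $G^*$, the group $\Img(\rho)$ contains the classes of all scalars. Let $U$ be the central subgroup which they form. We claim that
\begin{equation}\label{e:gen}
\Img(\rho)=U\cdot\rho\kappa_G(X).
\end{equation}
Unless $G$ and $G^*$ are untwisted of type $D_n$ with $n$ even, $X^*$ is generated by $\psi_{q_0^*}$ and $\gamma_0$, and so $\Img(\rho)=U$. In the remaining case, $\Img(\rho)=U\cdot\rho\kappa_{G^*}(\Gamma)$, and so $[\Img(\rho):U]\le|\Gamma|$. The group $\Img(\rho)$ acts on $Z(\calf)=Z(G)\cong C_2^2$, which lies in $A$. Here $U$ acts trivially, while the graph automorphisms of $G$ act faithfully. So they map onto $\Img(\rho)/U$, and \eqref{e:gen} holds.

Since $U$ is central and $\Delta\le\Img(\kappa_G)$, it follows from \eqref{e:gen} that $\Img(\kappa_G)$ is normal and that $U$ maps onto the cokernel. By Lemma \ref{l:torus}(d), applied to $G$, the scalars $-1$ and $q_0$ map trivially. So $\Coker(\kappa_G)$ is a quotient of $\Z_2^\times/\Lambda$, and by \eqref{e:index} it is the whole group.

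It remains to find the kernel when $G\cong\Spin_8^+(q)$. Here $\Out(G)\cong\Sigma_4\times\Phi$, so $O_{2'}(\Out(G))=O_{2'}(\Phi)$ is a direct factor, and it contains $\Ker(\kappa_G)$. Conversely, $\kappa_G(\Phi)$ lies in the $2$-group $\rho^{-1}(U)$, and so $O_{2'}(\Phi)\le\Ker(\kappa_G)$.
\end{proof}

\section{Abelian Sylow subgroups}\label{s:ab}

Assume Hypotheses \ref{h:odd}, with $S$ abelian. Then $\calf$ is the fusion system of $(L/p^aL)\rtimes W_0$. Since $p\nmid|W_0|$, it is determined by $a$ and the Shephard--Todd type of $W_0$. Conversely, it determines both, since a $p'$-subgroup of $\GL_r(\F_p)$ lifts to $\GL_r(\Z_p)$ uniquely up to conjugacy.

One checks directly that $\cl{-1,2}=\Z_p^\times$ for $p=3,5,7$, and that $\cl{-1,3}=\Z_p^\times$ for $p=5,7$. Also, $W_0=W(I_2(8))$ forces $2$ to have odd order modulo $p$, and so $p\ge7$.

\begin{Prop}\label{p:exists}
Assume Hypotheses \ref{h:odd}, with $S$ abelian. Unless $(G,p)$ is one of the exceptions in Theorem \ref{ThD}, $\calf$ is tamely realized by a group $G^*$ as in Notation \ref{n:G}.
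\end{Prop}

\begin{proof}
\textbf{Case 1: } Assume $W_0$ is none of the six groups named in Theorem \ref{ThD}. Choose a prime $q_0^*\ge5$ which generates $(\Z/p^2)^\times$. Let $G^*$ be the following group over $\F_{q^*}$, where $q^*=(q_0^*)^{|U|/t}$.
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|c|}\hline
W_0&G^*&t\\\hline\hline
G(m,1,r)\ (r\ge1)&\SL_{mr}&1\\
\Sigma_{r+1}\ (r\ge2)&\SL_{r+1}&1\\
G(2e,2,r)\ (r\ge2;\ r\text{ even or }e\text{ odd})&\Spin_{2er}^+&1\\
G(2e,2,r)\ (r\ge3\text{ odd},\ e\text{ even})&\Spin_{2er}^-&2\\
G_4&{}^3D_4&3\\
W(E_6),\ G_{25}&E_6&1\\
W(E_7),\ G_{26},\ G_8&E_7&1\\
W(E_8),\ G_{32},\ G_{31},\ G_{16},\ G_9,\ G_{10}&E_8&1\\\hline
\end{array} \]
In each case $tm\mid(p-1)$. Indeed, when $t=2$ we have $tm=2e$, and when $t=3$ we have $tm=6$. So $q^*$ has order $tm$ modulo $p$, and $a^*=a$. By Table \ref{tb:W0}, $W_0^*$ has the same type as $W_0$, and hence $G^*\sim_pG$.

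The group $\Phi^*$ has order $|U|$, and $\chi^*$ maps it onto $U$. If $\cale\ne1$, then $G^*=\Spin^+_{2er}(q^*)$ with $r$ even, and $\Gamma$ maps isomorphically onto $\cale$ by Lemma \ref{l:chi}(b). So $\Phi^*$ or $\Phi^*\times\Gamma$ maps isomorphically onto $Q^*$. By Propositions \ref{p:odd} and \ref{p:split}, $\kappa_{G^*}$ is split surjective.

\smallskip\noindent\textbf{Case 2: } Assume $W_0$ is $W(B_2)$, $W(F_4)$, $G_5$, $W(G_2)$, or $G_{12}$. Set $q_0^*=3$ for $W(G_2)$, and $q_0^*=2$ otherwise. By assumption, $\cl{-1,q_0^*}=\Z_p^\times$. Choose a prime $\ell>p$, and set $f^*=\ell\cdot|U|$ and $q^*=(q_0^*)^{f^*}$. Then
\[ \cl{-1,q^*}=C_m(1+p^a\Z_p), \]
where $m=6$ for $G_5$ and $m=2$ otherwise. Let $G^*$ be $\Sp_4(q^*)$, $F_4(q^*)$, $F_4(q^*)$, $G_2(q^*)$, or ${}^2F_4(q^*)$, respectively.

In the last case, $G={}^2F_4(2^f)$ with $f$ odd and $2^f\equiv-1\pmod{p^a}$. The order of $2$ in $U$ is $|U|$, and it divides $f$. So $f^*$ is odd, as is needed to define $G^*$, and $q^*\equiv-1\pmod p$.

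In all cases, $G^*\sim_pG$ by Table \ref{tb:W0}, and $\kappa_{G^*}$ is onto by Proposition \ref{p:odd}. It splits because $\Out(G^*)$ is cyclic of order $\ell\cdot|Q|$, with $\ell\nmid|Q|$.
\end{proof}

\begin{Prop}\label{p:none}
Let $(G,p)$ be one of the exceptions in Theorem \ref{ThD}. Let $H$ be a finite simple group or a group in $\Lie$, and assume $H\sim_pG$. Then $\kappa_H$ is not surjective.
\end{Prop}

\begin{proof}
Here $p\ge7$, the Sylow $p$-subgroups of $H$ are abelian, and their automizer $W_0$ is noncyclic. Either $r=2$ and $|W_0|\in\{8,12,16,48,72\}$, or $r=4$ and $|W_0|=1152$. Moreover, $p\ge11$ unless $|W_0|=16$.

These conditions exclude the alternating groups, whose automizers have order at least $(p-1)^rr!/2$. For $p\ge7$, the only sporadic groups with noncyclic abelian Sylow $p$-subgroups are $\mathit{Co}_1$, $\mathit{Th}$, and $B$ at $p=7$, with automizers of order at least $72$, and $M$ at $p=11$, with automizer of order $600$ \cite{Atlas}. So $H$ is not sporadic. In characteristic $p$, only the groups of type $A_1$ have abelian Sylow $p$-subgroups, and their automizers are cyclic. The Tits group, and the groups in $\Lie$ which are not quasisimple, have cyclic Sylow $p$-subgroups for $p\ge7$.

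Thus $H$ is a quasisimple group of Lie type in characteristic $q_0'\ne p$. Let $H_u$ be its universal version. If $p$ divided $|Z(H_u)|$, then $H_u$ would be linear or unitary of degree at least $p$, and $H$ would have nonabelian Sylow $p$-subgroups. So $H_u\sim_pH$. Automorphisms of $H$ lift to $H_u$, and it suffices to show that $\kappa_{H_u}$ is not onto.

The relative Weyl group of $H_u$ has the same type as $W_0$. By Tables \ref{tb:eps} and \ref{tb:W0}, either $\gee=2$ for $H_u$, or we are in case (ii) of Theorem \ref{ThD} with $q_0'=2$, or in case (iii) with $q_0'=3$. In the last two situations, $\Lambda=\cl{-1,q_0'}\ne\Z_p^\times$. So $\Coker(\kappa_{H_u})\ne1$ in all cases, by Proposition \ref{p:odd}.
\end{proof}

\begin{thebibliography}{BMM2}

\bibitem[AOV]{AOV} K. Andersen, B. Oliver, \& J. Ventura, Reduced, tame and exotic fusion systems, Proc. London Math. Soc. 105 (2012), 87--152.

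\bibitem[Atl]{Atlas} J. Conway, R. Curtis, S. Norton, R. Parker, \& R. Wilson, Atlas of finite groups, Oxford Univ. Press (1985).

\bibitem[BLO]{BLO} C. Broto, R. Levi, \& B. Oliver, Homotopy equivalences of $p$-completed classifying spaces of finite groups, Invent. Math. 151 (2003), 611--664.

\bibitem[BrM]{BrM} C. Broto \& J. M{\o}ller, Chevalley $p$-local finite groups, Algebr. Geom. Topol. 7 (2007), 1809--1919.

\bibitem[BMO]{BMO} C. Broto, J. M{\o}ller, \& B. Oliver, Automorphisms of fusion systems of finite simple groups of Lie type, Mem. Amer. Math. Soc. 262 (2019), no. 1267; arXiv:1601.04566v1.

\bibitem[BMO1]{BMO1} C. Broto, J. M{\o}ller, \& B. Oliver, Equivalences between fusion systems of finite groups of Lie type, J. Amer. Math. Soc. 25 (2012), 1--20.

\bibitem[BMOR]{BMOR} C. Broto, J. M{\o}ller, B. Oliver, \& A. Ruiz, Realizability and tameness of fusion systems, Proc. London Math. Soc. 127 (2023); arXiv:2102.08278.

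\bibitem[BM]{BM} M. Brou\'e \& G. Malle, Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis, Math. Ann. 292 (1992), 241--262.

\bibitem[BMM1]{BMM1} M. Brou\'e, G. Malle, \& J. Michel, Generic blocks of finite reductive groups, Ast\'erisque 212 (1993), 7--92.

\bibitem[BMM2]{BMM2} M. Brou\'e, G. Malle, \& J. Michel, Towards spetses I, Transform. Groups 4 (1999), 157--218.

\bibitem[Ca]{Ca} R. Carter, Simple groups of Lie type, Wiley (1972).

\bibitem[EM]{EM} M. Enguehard \& J. Michel, The Sylow subgroups of a finite reductive group, arXiv:1602.01424.

\bibitem[GLy]{GLy} G. Glauberman \& J. Lynd, Rigid automorphisms of linking systems, Forum Math. Sigma 9 (2021); arXiv:1909.13370.

\bibitem[GL]{GL} D. Gorenstein \& R. Lyons, The local structure of finite groups of characteristic $2$ type, Mem. Amer. Math. Soc. 42 (1983), no. 276.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons, \& R. Solomon, The classification of the finite simple groups, no. 3, Amer. Math. Soc. (1998).

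\bibitem[LS]{LS} G. Lehrer \& T. Springer, Intersection multiplicities and reflection subquotients of unitary reflection groups I, Geometric group theory down under, de Gruyter (1999), 181--193.

\bibitem[LT]{LT} G. Lehrer \& D. Taylor, Unitary reflection groups, Cambridge Univ. Press (2009).

\bibitem[MM]{MM} I. Marin \& J. Michel, Automorphisms of complex reflection groups, Represent. Theory 14 (2010), 747--788.

\bibitem[Sp]{Sp} T. Springer, Regular elements of finite reflection groups, Invent. Math. 25 (1974), 159--198.

\bibitem[V]{V} J. Villareal, Rigid automorphisms of linking systems of finite groups of Lie type, arXiv:2509.21139.

\end{thebibliography}

\end{document}
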